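\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\cK{\mathcal{K}}
\def\cP{\mathcal{P}}
\def\cY{\mathcal{Y}}
\def\ve{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\param}[1]{\left(#1\right)}
\newcommand{\cech}{\v{C}ech }

\title[A short proof for maximally persistent cycles]{A short proof of the growth rate of maximally persistent cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the \cech or the Vietoris--Rips filtration of a Poisson process of intensity $n$ in $[0,1]^d$, and let $1\le k\le d-1$. Bobrowski, Kahle and Skraba proved that, with high probability, the largest death-to-birth ratio of a $k$-cycle is
$$\Theta\param{\param{\frac{\log n}{\log\log n}}^{1/k}}.$$
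We give a short and elementary proof of this theorem. In place of an isoperimetric inequality from geometric measure theory, we use a random coloring of the points in which every $k$-simplex has two vertices of the same color. Merging each color class to a point then erases all $k$-cycles. The proof covers both filtrations and all coefficient fields at once, avoids the Nerve Lemma, and gives explicit constants.
\end{abstract}

\maketitle

\section{Introduction}

Random geometric complexes extend random geometric graphs \cite{Penrose} to higher dimensions, and they are a basic model of noise in topological data analysis. Nearby points of a sample are joined into simplices, the scale is allowed to grow, and persistent homology records when each hole appears and when it is filled. A hole that lasts a long time is usually read as a feature of the data. One therefore wants to know how long a hole can last in a sample that has no features.

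Bobrowski, Kahle and Skraba \cite{BKS} answered this question for a Poisson process of intensity $n$ in the unit cube. They showed that the largest death-to-birth ratio $\Pi_k(n)$ of a $k$-cycle has order $(\log n/\log\log n)^{1/k}$. The hard part of their proof is deterministic: a cycle supported on $m$ points has ratio $O(m^{1/k})$. To show this they pass to singular cycles in a union of balls, thin the points to a net, bound the volume of a representative cycle, and apply the Federer--Fleming isoperimetric inequality \cite{FF}.

In this paper we prove the same theorem without volumes of cycles or fillings. Drop balls of radius $R$ at random, one after another, and color each point by the first ball that covers it. A set of diameter at most $2r$ receives more than $k$ colors with probability $O((r/R)^k)$. Hence, if there are $m$ points and $R$ is a large multiple of $m^{1/k}r$, there is a coloring in which no simplex of scale $r$ has $k+1$ colors. Moving all points of each color to one of them makes every $k$-simplex degenerate, so all $k$-cycles are dead by scale $O(R)$.

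Two further arguments, each a few lines long, replace the remaining topological inputs of \cite{BKS}, namely the Nerve Lemma and the contractibility theorem of \cite{Kahle}. As a result, the only topological theorem in our upper bound is that contiguous maps agree on homology, and the Rips complex needs no separate treatment.

\vspace{10pt}

\textbf{Earlier work:}\
We keep the probabilistic outline of \cite{BKS}. The split into early and late births, the bound on components by counting trees, and the search for an isolated cubical sphere are all taken from there, and we include their proofs in a streamlined form. Recently, Bobrowski and \v{S}kraba \cite{BS} found the limiting constant for the \cech filtration with $\Z/2\Z$ coefficients, for a broad class of densities. In that setting their result is sharper than the one proved here. Its proof uses isoperimetric inequalities, asymptotics of covering numbers, and a compactness argument from geometric measure theory.

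The work closest to our method is by Edelsbrunner, Kahle and Kanazawa \cite{EKK}. They bound persistent Betti numbers by merging the points in each cell of a partition, and they point out that contiguity justifies this step. They apply it to a fixed grid and count the simplices that remain, whereas we choose the partition so that no $k$-simplex remains. The general principle that a map with small fibers to a low-dimensional complex limits persistence is developed in \cite{BCM}, in terms of Urysohn width.

The random partition itself is the ball carving of Charikar, Chekuri, Goel, Guha and Plotkin \cite{CCGGP}. That the number of parts meeting a small ball has a geometric tail was shown for a related partition by Miller, Peng, Vladu and Xu \cite{MPVX}; see also \cite{Filtser}. Our contribution is to use this tail bound in place of the isoperimetric inequality. Finally, the shrinking argument in Lemma \ref{lem:dense} is a discrete version of Hausmann's crushings \cite{Hausmann}.

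\vspace{10pt}
Section \ref{sec:back} fixes notation and Section \ref{sec:main} states the theorem. Sections \ref{sec:upper} and \ref{sec:lower} derive the upper and lower bounds from three deterministic lemmas, which are proved in Section \ref{sec:topo}.

\section{Background}\label{sec:back}

\subsection{Homology}

Homology is taken with coefficients in an arbitrary field $\F$, and a simplex is identified with its set of vertices. Let $K$ and $L$ be simplicial complexes. Two maps $f,g$ from the vertices of $K$ to the vertices of $L$ are \emph{contiguous} if $f(\sigma)\cup g(\sigma)\in L$ for every $\sigma\in K$. Such maps are simplicial, and they induce the same homomorphism $H_k(K)\to H_k(L)$ \cite[\S 12]{Munkres}. Recall also that the chain map induced by a simplicial map $f$ sends a $k$-simplex $\sigma$ to zero whenever $|f(\sigma)|\le k$.

\subsection{The \cech and Vietoris--Rips complexes}

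Let $\cP\subset\R^d$ be finite, and let $B_r(x)$ be the closed Euclidean ball of radius $r$ around $x$. A nonempty set $\sigma\subset\cP$ is a simplex of the \emph{\cech complex} at scale $r$ if the balls $B_r(x)$, $x\in\sigma$, have a common point. It is a simplex of the \emph{Vietoris--Rips complex} if these balls meet pairwise. We fix one of the two constructions and denote it by $\cK_r(\cP)$. In both cases, for nonempty $\sigma\subset\cP$,
\begin{equation}\label{eq:sandwich}
\sigma\text{ lies in a ball of radius }r
\quad\Longrightarrow\quad \sigma\in\cK_r(\cP)
\quad\Longrightarrow\quad \operatorname{diam}\sigma\le 2r.
\end{equation}
For $\cY\subset\cP$, the complex $\cK_r(\cY)$ consists of the simplices of $\cK_r(\cP)$ that are contained in $\cY$.

\subsection{Persistent homology}

Fix $k\ge1$. For $0<r\le s$, inclusion induces a map
\[
i_{r,s}:H_k(\cK_r(\cP))\to H_k(\cK_s(\cP)).
\]
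These maps are described by a barcode \cite{ZC}. This is a finite family of intervals $[\gamma_{birth},\gamma_{death})$, one for each persistent cycle $\gamma$, such that the rank of $i_{r,s}$ is the number of intervals containing both $r$ and $s$. Let $\Pi_k(\cP)$ be the maximum of $\gamma_{death}/\gamma_{birth}$ over the barcode. Then
\begin{equation}\label{eq:pers}
\Pi_k(\cP)=\sup\{s/r \,:\, 0<r\le s,\ i_{r,s}\ne0\},
\end{equation}
where both sides are taken to be $1$ if the barcode is empty. Translating or rescaling $\cP$ does not change $\Pi_k(\cP)$.

\subsection{The Poisson process}

Let $\cP_n$ consist of $Z$ independent uniform points of $[0,1]^d$, where $Z\sim\mathrm{Poisson}(n)$ is independent of the points. The numbers of points in disjoint Borel subsets of the cube are then independent Poisson variables, with means equal to $n$ times their volumes. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$. Throughout, $n$ is assumed to be large in terms of $d$.

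\section{Maximally persistent cycles}\label{sec:main}

Fix $d\ge2$ and $1\le k\le d-1$, and write
\[
\Pi_k(n):=\Pi_k(\cP_n),\qquad \Delta=\Delta_k(n):=\param{\frac{\log n}{\log\log n}}^{1/k}.
\]
The following is the main theorem of \cite{BKS}, with explicit constants.

\begin{thm}\label{thm:main}
For both the \cech and the Vietoris--Rips filtration, and for every coefficient field,
\[
\lim_{n\to\infty}\mathbb{P}\param{\frac{1}{75\,d^{3/2}}\le\frac{\Pi_k(n)}{\Delta_k(n)}\le 36\,d}=1.
\]
\end{thm}

{\bf Remark:} The constants are chosen to keep the calculations short, and are far from optimal.

\section{Proof - Upper Bound}\label{sec:upper}

There are two reasons why a cycle must die. At small scales it lies in components with few vertices, and at large scales the sample leaves no room for a big hole. The next two lemmas make this precise. Both are deterministic, and both are proved in Section \ref{sec:topo} by moving the vertices until no $k$-simplex is left.

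\begin{lem}\label{lem:sparse}
Let $\cP\subset\R^d$ be finite and $r>0$. If every connected component of $\cK_r(\cP)$ has at most $m$ vertices, then $i_{r,s}=0$ for $s=9d\,m^{1/k}r$.
\end{lem}

\begin{lem}\label{lem:dense}
Let $\cP\subset[0,1]^d$ be finite and $r>0$. If every point of $[0,1]^d$ is within distance $\ve$ of $\cP$, then $i_{r,s}=0$ for $s=2r+2\ve$.
\end{lem}

We will apply these with
\[
\ve=2\sqrt d\param{\frac{\log n}{n}}^{1/d},\qquad m=\lceil 3k\Delta^k\rceil,
\]
and switch from the first to the second at the scale $r_0=\ve/\Delta$.

\begin{lem}\label{lem:prob}
With high probability,
\begin{enumerate}
\item[(a)] every point of $[0,1]^d$ is within distance $\ve$ of $\cP_n$, and
\item[(b)] every component of $\cK_{r_0}(\cP_n)$ has at most $m$ vertices.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Cut $[0,1]^d$ into $N^d$ equal cubes, where $N=\lfloor(n/\log n)^{1/d}\rfloor$. Each has diameter at most $\ve$ and is empty with probability $e^{-n/N^d}\le 1/n$. So the probability that some cube is empty is at most $N^d/n\le1/\log n$.

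(b) A larger component contains a tree on $m+1$ points of $\cP_n$ whose edges have length at most $2r_0$. The expected number of subsets of $\cP_n$ of size $m+1$ is $n^{m+1}/(m+1)!$, and by Cayley's formula each carries $(m+1)^{m-1}$ trees. For a given tree on independent uniform points, integrating out one leaf at a time shows that all edges have length at most $2r_0$ with probability at most $(4r_0)^{dm}$. Since $j!\ge(j/e)^j$, statement (b) fails with probability at most
\[
\frac{n^{m+1}}{(m+1)!}\,(m+1)^{m-1}(4r_0)^{dm}\le n\param{en(4r_0)^d}^m.
\]
As $d\ge k+1$, we have
\[
en(4r_0)^d=e(8\sqrt d)^d\,\frac{\log n}{\Delta^d}=(\log n)^{1-d/k+o(1)}\le(\log n)^{-1/(2k)}.
\]
Since $m\ge 3k\log n/\log\log n$, the failure probability is at most $n\cdot n^{-3/2}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} - upper bound]
Assume (a) and (b), and let $r>0$. If $r\le r_0$, the components of $\cK_r(\cP_n)$ have at most $m\le4k\Delta^k\le(4\Delta)^k$ vertices, so Lemma \ref{lem:sparse} gives $i_{r,s}=0$ for some $s\le36d\Delta r$. If $r>r_0$, then $\ve<\Delta r$, so Lemma \ref{lem:dense} gives $i_{r,s}=0$ for some $s\le(2+2\Delta)r\le 36d\Delta r$. In both cases $i_{r,s}$ vanishes for all larger $s$ too, and \eqref{eq:pers} yields $\Pi_k(n)\le36d\Delta$.
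\end{proof}

\section{Proof - Lower Bound}\label{sec:lower}

We look for a box in which the sample traces out a $k$-sphere and has no other points. For an integer $q>3\sqrt d$, regard $\R^{k+1}$ as a coordinate subspace of $\R^d$ and define
\[
S=\partial\big([-q,q]^{k+1}\big),\qquad V=S\cap\Z^d,\qquad Q=\left[-2q-\tfrac12,\,2q+\tfrac12\right]^d.
\]
The sphere $S$ has $2k+2$ facets, so
\begin{equation}\label{eq:V}
|V|\le(2k+2)(2q+1)^k\le(12q)^k.
\end{equation}
Call a finite set $\cP\subset\R^d$ \emph{good} if it has exactly one point $x_v$ in the cell $v+(-\frac12,\frac12)^d$ for each $v\in V$, and no other point in $Q$. Such a set forms a copy of $S$ at scale $\sqrt d$, and this copy cannot be filled before a scale of order $q$. The following lemma is proved in Section \ref{sec:topo}.

\begin{lem}\label{lem:sphere}
If $\cP$ is good, then $\Pi_k(\cP)\ge q/(3\sqrt d)$.
\end{lem}

Now take $q=\lfloor\Delta/(24d)\rfloor$, and cut $[0,1]^d$ into $M=\lceil n^{1/d}\rceil^d\ge n$ equal cubical boxes. Call a box good if the translation and rescaling that take it to $Q$ take $\cP_n$ to a good set.

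\begin{lem}\label{lem:good}
With high probability, some box is good.
\end{lem}

\begin{proof}
The expected number of points in a box is $\lambda=n/M\in[2^{-d},1]$. Since $q=o(\log n)$, the expected number in one of its cells is
\[
\mu=\lambda(4q+1)^{-d}\ge(\log n)^{-d}.
\]
By \eqref{eq:V} we have $|V|\le\Delta^k/(2d)$. So each box is good with probability
\[
e^{-\lambda}\mu^{|V|}\ge e^{-1}(\log n)^{-\Delta^k/2}=e^{-1}n^{-1/2}.
\]
The boxes are independent, so none is good with probability at most $e^{-\sqrt n/e}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} - lower bound]
By Lemmas \ref{lem:sphere} and \ref{lem:good} and scale invariance, with high probability $\Pi_k(n)\ge q/(3\sqrt d)\ge\Delta/(75d^{3/2})$.
\end{proof}

\section{Proofs for Topological Lemmas}\label{sec:topo}

\subsection{Proof of Lemma \ref{lem:sparse}}

\begin{proof}
The group $H_k(\cK_r(\cP))$ is the direct sum of the groups $H_k(\cK_r(\cY))$, where $\cY$ runs over the vertex sets of the components. On each summand, $i_{r,s}$ factors through $H_k(\cK_s(\cY))$. We may therefore assume that $|\cP|\le m$.

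Put $R=4d\,m^{1/k}r$. Let $z_1,z_2,\ldots$ be independent uniform points in a cube that contains $B_{R+2r}(x)$ for every $x\in\cP$. Define the \emph{color} of $y\in\cP$ to be the least $j$ with $\norm{y-z_j}\le R$. Almost surely every point gets a color, and points of the same color are at distance at most $2R$.

Fix $x\in\cP$, and call $z_j$ \emph{near} if it lies in $B_{R+2r}(x)$. The near points form a sequence of independent uniform points in that ball. Only near points give their color to points of $B_{2r}(x)$. Moreover, if $z_j\in B_{R-2r}(x)$, then every point of $\cP\cap B_{2r}(x)$ has color at most $j$. Hence $\cP\cap B_{2r}(x)$ can have more than $k$ colors only if the first $k$ near points all miss $B_{R-2r}(x)$. By Bernoulli's inequality, this has probability
\[
\param{1-\param{\frac{R-2r}{R+2r}}^d}^k\le\param{\frac{4dr}{R+2r}}^k<\frac1m.
\]
By a union bound over $x$, there is a coloring in which each set $\cP\cap B_{2r}(x)$ has at most $k$ colors. Fix such a coloring.

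Choose one point of each color, and let $f:\cP\to\cP$ send every point to the chosen point of its color. Let $\sigma\in\cK_r(\cP)$ and $x\in\sigma$. Then $\sigma\subset B_{2r}(x)$, so
\[
\sigma\cup f(\sigma)\subset B_{2R+2r}(x)\subset B_s(x)\qquad\text{and}\qquad|f(\sigma)|\le k.
\]
By the first statement and \eqref{eq:sandwich}, $f$ is contiguous to the inclusion $\cK_r(\cP)\to\cK_s(\cP)$. By the second, $f$ sends every $k$-chain to zero. Thus $i_{r,s}=f_*=0$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:dense}}

\begin{proof}
We shrink the cube toward the origin and round back to $\cP$. For each $u\in[0,1]^d$ choose a nearest point $g(u)\in\cP$. For $t\in[0,1]$ define $f_t:\cP\to\cP$ by $f_t(y)=g(ty)$. Then $f_1$ is the identity and $f_0$ is constant.

Suppose that $|t-t'|\le\ve/\sqrt d$. For $\sigma\in\cK_r(\cP)$ and $x,y\in\sigma$ we have
\[
\norm{f_{t'}(y)-tx}\le\norm{g(t'y)-t'y}+|t'-t|\norm{y}+t\norm{y-x}\le2\ve+2r=s,
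\]
and the same bound holds for $f_t(y)$. So $f_t(\sigma)\cup f_{t'}(\sigma)\subset B_s(tx)$, and $f_t,f_{t'}$ are contiguous as maps $\cK_r(\cP)\to\cK_s(\cP)$. Going from $t=1$ to $t=0$ in finitely many such steps gives $i_{r,s}=(f_1)_*=(f_0)_*=0$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:sphere}}

\begin{proof}
Put $r=\sqrt d$, $s=q/3$ and $\cY=\{x_v:v\in V\}$. The points of $\cP\setminus\cY$ lie outside $Q$, at distance at least $q>2s$ from $\cY$. So $\cK_s(\cY)$ is a union of components of $\cK_s(\cP)$, and its homology injects into that of $\cK_s(\cP)$. By \eqref{eq:pers}, it is enough to show that $H_k(\cK_r(\cY))\to H_k(\cK_s(\cY))$ is nonzero. We identify complexes with their geometric realizations.

The sphere $S$ is a union of $k$-dimensional unit lattice cubes. Subdivide these in the standard way, with no new vertices, to get a triangulation of $S$ with vertex set $V$. If a simplex $\tau$ lies in the unit cube with center $c$, then $\norm{x_v-c}_\infty\le1$ for all $v\in\tau$, so these points lie in $B_r(c)$. Hence $v\mapsto x_v$ defines a simplicial map $\phi:S\to\cK_r(\cY)$.

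In the other direction, let $\psi:\cK_s(\cY)\to\R^{k+1}$ send $x_v$ to $v$ and be affine on each simplex. Take a simplex of $\cK_s(\cY)$ and a vertex $x_v$ of it. Some coordinate of $v$ equals $\pm q$, and every vertex $x_w$ of the simplex satisfies $\norm{v-w}_\infty\le2s+1<q$. So this coordinate of $\psi$ is strictly positive on the whole simplex, or strictly negative on it. Thus $\psi$ misses the origin.

The composition
\[
S\xrightarrow{\ \phi\ }\cK_r(\cY)\hookrightarrow\cK_s(\cY)\xrightarrow{\ \psi\ }\R^{k+1}\setminus\{0\}
\]
fixes $V$ and is affine on simplices, so it is the inclusion of $S$. This inclusion is a homotopy equivalence and $H_k(S)\cong\F$. Hence the middle map is nonzero on $H_k$.
\end{proof}

\section{Conclusion}

The exponent $1/k$ in Theorem \ref{thm:main} has an elementary source: a small ball receives $k+1$ colors only if $k$ independent points all fall in a thin shell. In particular, Lemma \ref{lem:sparse} shows that
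\[
\Pi_k(\cP)\le 9d\,|\cP|^{1/k}
\]
for every nonempty finite $\cP\subset\R^d$. By Lemma \ref{lem:sphere} and \eqref{eq:V}, this is sharp up to a factor depending on $d$. Its proof uses only the triangle inequality and the scaling of volume, so it holds for every norm on $\R^d$. The coloring argument does not identify the limiting constant. For the \cech filtration over $\Z/2\Z$ that constant is found in \cite{BS}, where the Vietoris--Rips case is left open.

\end{document}
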